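\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Eoh}{\mathrm{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vex}{vex}

\title[The equivariant motivic cohomology of Stiefel varieties]{The $\G_m$--equivariant Motivic Cohomology of Stiefel Varieties from One Thom Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
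\keywords{Equivariant motivic cohomology, Stiefel variety, transgression, Thom class}

\begin{document}

\begin{abstract}
We give a short proof of Williams's formulas for the differentials in the Rothenberg--Steenrod spectral sequence of a Stiefel variety $V_m(\A^n)$ with a two-sided $\G_m$--action. The generators and their differentials are read off together from one equivariant Thom class. The argument works over any field and with any coefficients, needs no vanishing conjecture, and also proves the formula that Williams conjectured for the later differentials.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and integers $1\le m\le n$. The Stiefel variety $X=V_m(\A^n)$ consists of the $n\times m$ matrices of rank $m$. Weights $\mathbf u\in\Z^n$ and $\mathbf v\in\Z^m$ determine an action of $G=\G_m$ on $X$:
\begin{equation}\label{e:action}
z\cdot A=\diag(z^{u_1},\dots,z^{u_n})\,A\,\diag(z^{-v_1},\dots,z^{-v_m}).
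\end{equation}
The motivic cohomology of the bar construction $B(G,X)$ is the abutment of a Rothenberg--Steenrod spectral sequence. This is built from generators $\rho_{n-m+1},\dots,\rho_n$ of the cohomology of $X$ and a class $\theta$ coming from $BG$.

Williams studied this spectral sequence in \cite{W13}, assuming the Beilinson--Soul\'e conjecture for $k$. For $X=\GL_n$, with $2$ invertible in the coefficients, he found the differentials $d_j\rho_j$ \cite[Proposition 2.16]{W13}. For $m<n$, with coefficients $\Z[\frac12]$, he found the first of them that is nonzero \cite[Theorem 2.19]{W13}, and conjectured that the others obey the same formula. His proof begins with calculations of $\Ext$--algebras and compares a series of torus actions on $\A^n\sm\{0\}$ and $\GL_n$. It then uses symmetries of $\GL_n$ to identify certain polynomials, and reaches $m<n$ by reducing modulo infinitely many primes given by the Frobenius density theorem. The topological version in \cite{W09} follows a similar course.

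We prove all these formulas at once. Define integers $a_j$ by division with remainder in $\Z[y]$:
\begin{equation}\label{e:division}
\prod_{i=1}^n(y+u_i)=q(y)\prod_{i=1}^m(y+v_i)+\sum_{j=n-m+1}^{n}a_j\,y^{n-j}.
\end{equation}
Theorem \ref{t:main} says that, over any field and with any ring of coefficients,
\[
d_j\rho_j=a_j\theta^j\qquad\text{for all } n-m<j\le n .
\]
This is Williams's formula. Indeed, if $q(y)=\prod_{i=m+1}^n(y+v_i')$ over $\C$, then $(v_1,\dots,v_m,v'_{m+1},\dots,v'_n)$ is his approximate extension $\vex_{\mathbf u}(\mathbf v)$. Comparing coefficients gives $a_j=\sigma_j(\mathbf u)-\sigma_j(\vex_{\mathbf u}(\mathbf v))$, where $\sigma_j$ is the elementary symmetric function. For $m=n$ this reads $a_j=\sigma_j(\mathbf u)-\sigma_j(\mathbf v)$.

The proof rests on the fact that a matrix $A$ has rank $m$ exactly when it kills no line $\ell\in\PP^{m-1}$. The $n$ entries of $A\ell$ therefore define a Thom class supported over the matrices of lower rank. We expand this class in powers of the hyperplane class of $\PP^{m-1}$. If we forget the action, the coefficients are, up to sign, the boundaries of the $\rho_j$. If we forget the supports, the expansion is the division \eqref{e:division}, and the coefficients are the $a_j\theta^j$. A class with these two descriptions gives a differential.

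The ingredients are classical. The model is Borel's theorem that the generators of $\Hoh^*(U(n))$ transgress to Chern classes \cite{Borel}, which is applied to circle quotients in \cite{BB,BS}. Passing to the projective space of kernel lines is a standard device in the theory of degeneracy loci; see \cite{KL,Pra,Pan}, and \cite[Appendix A]{Crabb} for the corresponding Euler class in topology. The induction in proposition \ref{p:basis} is that of \cite{W12}. In the motivic setting, Smirnov and Vishik describe the motive of the universal $\GL_n$--torsor by means of Chern classes \cite[Proposition 3.2.7]{SV}, and Tanania constructs a Serre-type spectral sequence \cite{Tan}. The simplification here comes from using the coefficients of the Thom class to \emph{define} the generators. We use no result of \cite{W13} in the proofs.

The first section sets up the spectral sequence of an arbitrary $\G_m$--action and proves a transgression lemma. The second constructs the Thom class, proves the theorem, and deduces the equivariant cohomology with field coefficients.

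\section{The Spectral Sequence of a $\G_m$--action}

\subsection{Motivic Cohomology}

Let $R$ be a commutative ring and $Y$ a smooth separated $k$--scheme of finite type. We write $\Hoh(Y)=\Hoh^{*,*}(Y;R)$ for motivic cohomology, the hypercohomology of the complexes $R(q)$, and put $\M=\Hoh(\Spec k)$. These rings are graded-commutative in the first degree. For a closed subset $Z\subset Y$ there is cohomology with supports $\Hoh_Z(Y)$. It has products $\Hoh_Z(Y)\otimes\Hoh_{Z'}(Y)\to\Hoh_{Z\cap Z'}(Y)$, and lies in a long exact sequence of $\Hoh(Y)$--modules with boundary map $\partial\colon\Hoh(Y\sm Z)\to\Hoh_Z(Y)$.

We use the following standard facts; see \cite{MVW}, \cite[\S4]{V03} and \cite{Deg}. By the comparison with higher Chow groups \cite{V02}, the field need not be perfect.
\begin{enumerate}
\item[(A)] Cohomology vanishes in negative weights. For connected $Y$, the weight $0$ part is $\Hoh^{0,0}(Y)=R$. One has $\M^{p,q}=0$ for $p>q$.
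\item[(B)] The projection of a vector bundle induces an isomorphism on $\Hoh$. Moreover $\Hoh(G\times Y)=\Hoh(Y)\oplus\tau\Hoh(Y)$, where $\tau\in\Hoh^{1,1}(G)$ is the class of the coordinate and restricts to $0$ at $1\in G$.
\item[(C)] $\Hoh(\PP^{m-1}\times Y)=\bigoplus_{i=0}^{m-1}\Hoh(Y)x^i$, where $x=c_1(\OO(1))$, and $x^m=0$.
\item[(D)] $\Z(1)\simeq\OO^*[-1]$. Hence a line bundle $L$ with a section $s$ that is nowhere zero outside $Z$ has a class $c_1(L,s)\in\Hoh^{2,1}_Z(Y)$. This class is natural under pullback and becomes $c_1(L)$ when the supports are forgotten.
\item[(E)] If $S\subset Y$ is smooth and closed of codimension $r$, there is an $\Hoh(Y)$--linear isomorphism $\Hoh(S)\to\Hoh_S(Y)$ taking $1$ to a class $[S]\in\Hoh_S^{2r,r}(Y)$. This class is compatible with transverse pullback. If $S$ is cut out transversally by sections $s_1,\dots,s_r$ of line bundles $L_1,\dots,L_r$, then $[S]=\prod c_1(L_i,s_i)$.
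\end{enumerate}
By the five lemma, (B) and (C) also hold with supports in a closed subset of $Y$.

\subsection{The Bar Construction}

Let $C(Y)$ be the global sections of a functorial, multiplicative, flasque resolution of the complexes $R(q)$, such as Godement's. If $G$ acts on $Y$, the bar construction $B(G,Y)$ is the simplicial scheme $p\mapsto G^p\times Y$. Its faces drop the first coordinate, multiply adjacent coordinates, or act on $Y$ by the last coordinate. Its degeneracies insert $1\in G$.

Let $C_G(Y)$ be the product total complex of the normalized double complex of $p\mapsto C(G^p\times Y)$. Its cohomology is $\Hoh_G(Y)=\Hoh^{*,*}(B(G,Y);R)$; see \cite[\S5]{Del}. For an invariant closed subset $Z$, the restriction $C_G(Y)\to C_G(Y\sm Z)$ is surjective. Its kernel $C_{G,Z}(Y)$ computes $\Hoh_{G,Z}(Y)$.

Filter these complexes by letting $F^p$ consist of the columns numbered $p$ and higher. The quotient by $F^{s+1}$ computes the cohomology of the $s$--skeleton, so we obtain the skeletal spectral sequence of \cite{Seg}, which is the one studied in \cite{W13}. We grade it by column, motivic degree and weight, so that $d_r$ has tridegree $(r,1-r,0)$, and write $\Eoh_r^p$ for column $p$. The Alexander--Whitney product respects the filtration and makes the spectral sequence multiplicative. The \emph{leading term} of a cocycle in $F^p$ is its class in $\Eoh_1^p$. Projection to column $0$ is the map $\Hoh_{G,Z}(Y)\to\Hoh_Z(Y)$ that forgets the action; we write it $t\mapsto\bar t$.

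An equivariant line bundle on $Y$ gives a line bundle on $B(G,Y)$. On simplicial schemes too, $\Hoh^1_Z(-,\OO^*)$ classifies line bundles trivialized outside $Z$. So (D) holds in $\Hoh_{G,Z}(Y)$ for equivariant bundles and invariant sections.

Let $\chi$ be the standard character of $G$ and put $\theta=c_1(\chi)\in\Hoh_G^{2,1}(\Spec k)$, so that $c_1(\chi^a)=a\theta$. The bundle $\chi$ is trivial on each $G^p$, and its gluing datum is the unit $z^{\pm1}$ on $G$. Thus $\theta$ is represented by a cocycle in $F^1$ with leading term $\pm\tau$. We denote this leading term by $\theta$ as well.

\begin{prop}\label{p:E1}
In the spectral sequence of $C_{G,Z}(Y)$, the map $\alpha\mapsto\theta^p\alpha$ is an isomorphism from $\Eoh_1^0=\Hoh_Z(Y)$ to $\Eoh_1^p$. In weight $w$ the columns $p>w$ vanish, and the spectral sequence converges strongly, with a finite filtration. If $\tau^2=0$, for instance if $\frac12\in R$, then $\theta$ is central in $\Eoh_1$.
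\end{prop}

\begin{proof}
By (B), the cohomology of $G^p\times Y$ with supports in $G^p\times Z$ is the direct sum of the groups $\tau_I\Hoh_Z(Y)$, where $I\subset\{1,\dots,p\}$ and $\tau_I=\prod_{i\in I}\tau_i$. The kernel of the degeneracy that sets the $i$--th coordinate to $1$ is the sum of the terms with $i\in I$. The normalized part is therefore $\tau_1\cdots\tau_p\Hoh_Z(Y)$. The Alexander--Whitney formula gives $\theta^p\alpha=\pm\tau_1\cdots\tau_p\alpha$, which proves the first claim.

Since $\theta$ has weight $1$, fact (A) shows that the columns $p>w$ are acyclic in weight $w$. As we use the product total complex, $F^{w+1}$ is acyclic in that weight, and convergence follows.

Finally, up to a common sign, $\theta\alpha$ and $\alpha\theta$ are $\tau$ times the pullbacks of $\alpha$ along the projection and the action $G\times Y\to Y$. These pullbacks agree at $1\in G$, so they differ by a multiple of $\tau$. Hence $\theta\alpha-\alpha\theta$ is a multiple of $\tau^2$.
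\end{proof}

\begin{cor}\label{c:proj}
Let $G$ act on $P=\PP^{m-1}$ through a linear action on $\A^m$, and let $x=c_1(\OO(1))\in\Hoh_G^{2,1}(P)$. Every class in $\Hoh_{G,P\times Z}(P\times Y)$ can be written uniquely as $\sum_{i=0}^{m-1}\alpha_ix^i$ with $\alpha_i\in\Hoh_{G,Z}(Y)$.
\end{cor}

\begin{proof}
Multiplication by cocycles representing the $x^i$ gives a filtered map
\[C_{G,Z}(Y)^{\oplus m}\to C_{G,P\times Z}(P\times Y).\]
By the proposition, on each column of $\Eoh_1$ it is the isomorphism (C). Both spectral sequences converge strongly, so it is a quasi-isomorphism.
\end{proof}

\subsection{Transgression}

\begin{lemma}\label{l:trans}
Let $j\ge1$ and $a\in R$, and suppose that $t\in\Hoh^{2j,j}_{G,Z}(Y)$ maps to $a\theta^j$ in $\Hoh_G(Y)$. Then there is a class $\rho\in\Hoh^{2j-1,j}(Y\sm Z)$ with $\partial\rho=-\bar t$ such that, in the spectral sequence of $Y\sm Z$,
\[d_r\rho=0\quad(r<j),\qquad d_j\rho=a\theta^j.\]
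\end{lemma}

\begin{proof}
Represent $t$ by a cocycle $c\in C_{G,Z}(Y)$. Represent $a\theta^j$ by a cocycle $e\in F^jC_G(Y)$ with leading term $a\theta^j$. By hypothesis $e-c=db$ for some $b\in C_G(Y)$.

On $Y\sm Z$ the cochain $c$ vanishes, so there $db=e\in F^j$. Hence the component $b_0$ of $b$ in column $0$ restricts to a cocycle on $Y\sm Z$. Its class $\rho$ has the stated differentials, by the definition of the spectral sequence of a filtered complex. On $Y$ we have $db_0=-c_0$, because $e_0=0$. This says that $\partial\rho=-\bar t$.
\end{proof}

\section{The Equivariant Cohomology of Stiefel Varieties}

\subsection{A Thom Class}

Let $W$ be the affine space of $n\times m$ matrices with the action \eqref{e:action}. Let $D\subset W$ be the closed set of matrices of rank less than $m$, so that $X=W\sm D$. Let $G$ act on $\A^m$ with weights $\mathbf v$, and let $P=\PP^{m-1}$ be the space of lines in $\A^m$.

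The homogeneous coordinate $\ell_i$ is an invariant section of $\OO(1)\otimes\chi^{v_i}$. These sections have no common zero, so the product of their classes (D) has empty support. Therefore
\begin{equation}\label{e:relation}
\prod_{i=1}^m(x+v_i\theta)=0\quad\text{in }\Hoh_G(P).
\end{equation}
On $P\times W$, the entry $(A\ell)_i$ is an invariant section of $\OO(1)\otimes\chi^{u_i}$. The common zeros of these $n$ sections lie in $P\times D$, so we may form
\[
T=\prod_{i=1}^n c_1\big(\OO(1)\otimes\chi^{u_i},(A\ell)_i\big)\in\Hoh^{2n,n}_{G,P\times D}(P\times W).
\]
By corollary \ref{c:proj} there is a unique expansion
\[
T=\sum_{j=n-m+1}^n t_j\,x^{n-j},\qquad t_j\in\Hoh^{2j,j}_{G,D}(W).
\]

\begin{lemma}\label{l:remainder}
The image of $t_j$ in $\Hoh_G(W)$ is $a_j\theta^j$.
\end{lemma}

\begin{proof}
The image of $T$ in $\Hoh_G(P\times W)$ is $\prod_{i=1}^n(x+u_i\theta)$. By \eqref{e:relation} and the homogeneous form of \eqref{e:division}, this equals $\sum_j a_j\theta^jx^{n-j}$. Now compare coefficients, using corollary \ref{c:proj} with $Z=W$.
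\end{proof}

For $n-m<j\le n$, let $\rho_j\in\Hoh^{2j-1,j}(X)$ be a class obtained by applying lemma \ref{l:trans} to $t_j$. Then
\begin{equation}\label{e:rho}
\partial\rho_j=-\bar t_j.
\end{equation}
The group $\Hoh^{2j-1,j}(W)=\M^{2j-1,j}$ vanishes for $j\ge2$, so \eqref{e:rho} determines $\rho_j$ in that case. It determines $\rho_1$ up to a constant in $\M^{1,1}$.

\subsection{The Ordinary Cohomology}

We must check that the $\rho_j$ generate. The group action plays no part in this step. For $I\subset\{n-m+1,\dots,n\}$, write $\rho_I$ for the product of the $\rho_i$ with $i\in I$, in increasing order.

\begin{prop}\label{p:basis}
The classes $\rho_I$ form a basis of $\Hoh(X)$ over $\M$.
\end{prop}

\begin{proof}
We use induction on $m$, starting from $V_0(\A^n)=\Spec k$. Put $r=n-m+1$ and $X'=V_{m-1}(\A^n)$, and let $\pi$ be the map that deletes the last column of a matrix. We mark with a prime the objects attached to $X'$.

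Suppose $m\ge2$. On the hyperplane $\ell_m=0$ of $P$, the sections $(A\ell)_i$ do not involve the last column of $A$. So $\bar T$ restricts there to $\pi^*\bar T'$, while $x^{m-1}$ restricts to $0$. Comparing coefficients gives $\bar t_j=\pi^*\bar t_j'$ for $j>r$. By \eqref{e:rho}, it follows that $\rho_j=\pi^*\rho_j'$ for $j>r$.

Now let $m\ge1$, and consider the open set $E=X'\times\A^n$ of $W$. The set $S=E\cap D$ is the subbundle of $E\to X'$ spanned by the first $m-1$ columns. It has codimension $r$, and $E\sm S=X$. By (B) and (E), we have $\Hoh(E)=\Hoh(X')$, and $\Hoh_S(E)$ is free over this ring on $[S]$. In particular $\bar t_r|_E=\lambda[S]$ for some $\lambda\in\Hoh^{0,0}(X')=R$.

To find $\lambda$, restrict to the slice $N\cong\A^r$ of matrices with columns $e_1,\dots,e_{m-1},w$, where $w=w_me_m+\dots+w_ne_n$. It meets $S$ transversally, in the single point $w=0$. On $P\times N$ the entries of $A\ell$ are
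\[
\ell_1,\ \dots,\ \ell_{m-1},\ \ell_mw_m,\ \dots,\ \ell_mw_n .
\]
They cut out the point $([e_m],0)$ transversally, and so do $\ell_1,\dots,\ell_{m-1},w_m,\dots,w_n$. By (E), the class $\bar T$ therefore restricts to $[0]\,x^{m-1}$. Thus $\bar t_r|_N=[0]=[S]|_N$, and $\lambda=1$.

The boundary map $\Hoh(X)\to\Hoh_S(E)$ consequently sends $\rho_r$ to the free generator $-[S]$. The long exact sequence splits, and gives
\[\Hoh(X)=\Hoh(X')\oplus\rho_r\Hoh(X').\]
The proposition follows by induction.
\end{proof}

The construction can be made over $\Z$, and is natural in $R$. By the proposition and (A), the group $\Hoh^{2j-1,j}(X;\Z)$, taken modulo constants when $j=1$, is infinite cyclic on $\rho_j$. Our classes therefore agree with the generators of \cite{Pus,W12,W13}, up to that constant and a choice of signs. The signs are normalized in \cite{W13} by requiring $d_n\rho_n=\theta^n$ for the scalar action on $\A^n\sm\{0\}$. Ours satisfy this too.

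\subsection{The Differentials}

\begin{theorem}\label{t:main}
Let $k$ be a field, $R$ a commutative ring and $1\le m\le n$. Let $\G_m$ act on $X=V_m(\A^n)$ by \eqref{e:action}, and define $a_j$ by \eqref{e:division}. The spectral sequence of $B(\G_m,X)$ converges strongly to $\Hoh^{*,*}(B(\G_m,X);R)$, and has the following properties.
\begin{enumerate}
\item The page $\Eoh_1$ is free over $\M$ on the monomials $\theta^p\rho_I$, where $|\theta|=(1,1,1)$ and $|\rho_j|=(0,2j-1,j)$. If $\frac12\in R$, then as an algebra
\[\Eoh_1=\Lambda_\M(\rho_{n-m+1},\dots,\rho_n)[\theta].\]
\item The class $\theta$ and the elements of $\M$ are permanent cycles.
\item For every $j$ with $n-m<j\le n$, the class $\rho_j$ survives to $\Eoh_j$, and there
\[d_j\rho_j=a_j\theta^j=\big[\sigma_j(\mathbf u)-\sigma_j(\vex_{\mathbf u}(\mathbf v))\big]\theta^j .\]
No class $c\rho_j$ with $c\in R$ supports a nonzero $d_r$ with $r\ne j$.
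\item If $m<n$, then $\Eoh_2=\Eoh_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Convergence and the basis in (1) are given by propositions \ref{p:E1} and \ref{p:basis}. If $\frac12\in R$, then $\theta$ is central, and $\rho_j^2=0$ by graded-commutativity. The classes in (2) come from $\Hoh_G(\Spec k)$. The survival of $\rho_j$ and the formula in (3) are lemmas \ref{l:trans} and \ref{l:remainder}. For $r>j$, the target of $d_r(c\rho_j)$ is column $r$ in weight $j$, which vanishes. Finally, if $m<n$ then every generator has $j\ge2$, so $d_1=0$.
\end{proof}

For $m<n$ and $R=\Z[\frac12]$ this contains \cite[Theorem 2.19]{W13}. Since (3) does not require the earlier differentials to vanish, it also proves the conjecture stated after that theorem.

For $m=n$ and $\frac12\in R$, we have $d_1\rho_1=(\sum u_i-\sum v_i)\theta$. So $\Eoh_2$ is an extension of the kernel by the cokernel of multiplication by this element on $\Lambda_\M(\rho_2,\dots,\rho_n)[\theta]$. This is the $\Eoh_2$--page of \cite[Proposition 2.16]{W13}, and (3) gives the differentials listed there. In all cases $\Eoh_1$ is the normalized cobar complex of the $\Hoh(G)$--comodule $\Hoh(X)$, which accounts for the description of $\Eoh_2$ as an $\Ext$--algebra in \cite{W13}.

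The hypothesis $\frac12\in R$ in (1) may be weakened to $\{-1\}=0$ in $\M^{1,1}$, because $\tau^2$ and the $\rho_j^2$ are multiples of $\{-1\}$ by \cite{Pus,W12}.

\subsection{Field Coefficients}

The Leibniz rule determines $d_r$ on all products of $\theta$, constants and generators that survive to $\Eoh_r$. Any further differential must start on a class involving some $\rho_j$ with $j<r$ and $d_j\rho_j\ne0$, such as $\mu\rho_j$ with $a_j\mu=0$. As in \cite{W13}, we do not determine such differentials for general $R$. Over a field there are none.

\begin{cor}\label{c:field}
Let $R$ be a field, and let $j$ be the least index with $a_j\neq0$ in $R$. The classes $\rho_i$ with $i\ne j$ lift to classes $\tilde\rho_i\in\Hoh_G^{2i-1,i}(X)$. The module $\Hoh_G(X)$ is free over $\M$ on the $\theta^p\tilde\rho_I$ with $0\le p<j$ and $j\notin I$. If the characteristic of $R$ is not $2$, there is an isomorphism of algebras
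\[
\Hoh_G(X)\cong\Lambda_\M(\tilde\rho_i : n-m<i\le n,\ i\ne j)[\theta]/(\theta^j).
\]
If every $a_i$ vanishes in $R$, the same holds with no generator omitted and no truncation of $\theta$.
\end{cor}

\begin{proof}
The differentials $d_r$ with $r<j$ vanish on all generators, so $\Eoh_j=\Eoh_1$. For $j\notin I$ we have
\[d_j(\theta^p\rho_I)=0,\qquad d_j(\theta^p\rho_j\rho_I)=a_j\theta^{p+j}\rho_I.\]
Since $a_j$ is a unit, $\Eoh_{j+1}$ is free on the $\theta^p\rho_I$ with $p<j$ and $j\notin I$. For $i>j$ we then have $d_i\rho_i=a_i\theta^i=0$. So all remaining generators are permanent cycles, and $\Eoh_\infty=\Eoh_{j+1}$. If there is no such $j$, the same reasoning gives $\Eoh_\infty=\Eoh_1$.

The filtration is finite in each weight, so the lifted monomials form a basis. The class $\theta^j$ is zero because $\Eoh_\infty$ vanishes in columns $j$ and higher. If $2$ is invertible, graded-commutativity supplies the exterior relations.
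\end{proof}

These are the equivariant higher Chow groups of \cite{EG}. To see this, let $G$ act on $U=\A^N\sm\{0\}$ by scalars. By (B) and (E), the map $\Hoh(X)\to\Hoh(X\times U)$ is an isomorphism in weights less than $N$. By proposition \ref{p:E1}, so is $\Hoh_G(X)\to\Hoh_G(X\times U)$. Now $B(G,X\times U)$ is the \v Cech nerve of the Zariski-locally trivial torsor $X\times U\to(X\times U)/G$. It therefore computes the cohomology of this quotient, which for large $N$ is the definition used in \cite{EG}.

In the same way, the weights $\mathbf u=(1,\dots,1)$ and $\mathbf v=(0,\dots,0)$ give $\Hoh_G(X)=\Hoh(X/G)$, with $a_j=\binom nj$. Corollary \ref{c:field} then computes the motivic cohomology of the projective Stiefel varieties, and of $\PGL_n$ when $m=n$.

The restriction on the characteristic in the algebra statement is necessary. Over $\C$, the nonzero class in $\Hoh^{1,1}(\PGL_2;\Z/2)$ realizes to the generator of $\Hoh^1(\mathbb{RP}^3;\Z/2)$, whose square is nonzero. In characteristic $2$, the presentation of $\Hoh(\PGL_n)$ in \cite[Corollary 2.15.1]{W13} should therefore be read as one of modules.

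\end{document}
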